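# Optical Quantum Mixed-State Reconstruction With Sample-Optimal Homodyne Estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homodyne tomography is the standard way to characterize a mode of light. Neural networks reconstruct selected families of optical states with high fidelity, but they give no guarantee, and the number of copies that the task requires has remained unknown. In this paper, we determine this number for states of rank $r\ge3$ on $d$ Fock levels. Up to powers of $\log d$, reaching trace-norm error $\varepsilon$ takes
$$\min\{(rd)^{3/2}/\varepsilon^{2},\ r^2d/\varepsilon^{4}\}$$
homodyne measurements. Uniformly random phases suffice, no class information is used, and adaptive phases cannot do better. For $r\ge5$ and $\varepsilon\le c(r/d)^{1/4}$ the bounds match up to a constant. In particular, an arbitrary mixed state takes $\Theta(d^3/\varepsilon^2)$ copies, improving the published bound $O(d^{13/3}\log d/\varepsilon^2)$. At high accuracy, pure states need only $O(d\log^2d/\varepsilon^2)$ copies, while rank two already needs nearly $d^{3/2}/\varepsilon^2$.

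**Keywords:** Quantum state tomography; homodyne detection; mixed states; sample complexity

## 1 Introduction

Optical modes carry quantum information in communication, sensing and bosonic error correction. Each of these applications needs a way to check which state was prepared. Quantum state tomography (QST) does this by measuring many copies of the state, usually by homodyne or heterodyne detection [1].

Machine learning has produced accurate reconstruction methods [2, 3]. Luu et al. [4] sought one method for both pure and mixed states. Using class information, their networks RFB-Net and MS-NN reach average fidelities of 0.89 to 0.95 on seven simulated families with a Fock cutoff of 32. These results do not cover states outside the families, and they do not relate accuracy to the number of copies. The best explicit guarantee we know for general states is that of Gandhari et al. [5], who left lower bounds as an open problem.

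We address both questions with three estimators:

- *Rank-truncated estimator.* It reconstructs every state of rank at most $r$ from $O((rd)^{3/2}/\varepsilon^2)$ copies.
- *Subspace estimator.* It first locates the support of the state and needs $O(r^2d\log^4d/\varepsilon^4)$ copies, which is fewer at moderate accuracy.
- *Pure-state estimator.* It needs $O(d\log^2d/\varepsilon^2)$ copies once $\varepsilon$ is small enough.

To our knowledge, this is the first work to:

- give matching upper and lower bounds for homodyne tomography in terms of cutoff, rank and accuracy;
- show that homodyne detection is as good as any single-copy measurement at full rank, but polynomially worse for low-rank mixed states;
- show a polynomial gap between the homodyne costs of pure states and rank-two states.

All results are theoretical.

## 2 Background

This section fixes the problem, reviews earlier approaches and lists the standard tools we use.

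### 2.1 Quantum state tomography

Let $\mathcal H_d=\operatorname{span}\{|0\rangle,\dots,|d-1\rangle\}$, with projector $\Pi$. Throughout, $d\ge5$ and $L=\ln d$. The letters $c,C$ denote positive universal constants that may change between lines. We write $\|\cdot\|_q$ for Schatten norms, $\|\cdot\|$ for the operator or vector norm, and $\|\cdot\|_{(r)}$ for the sum of the $r$ largest singular values.

A homodyne measurement at phase $\theta\in[0,\pi)$ measures $\hat x_\theta=(\hat ae^{-i\theta}+\hat a^\dagger e^{i\theta})/\sqrt2$. Let $n_{\rm hom}(d,r,\varepsilon)$ be the least number of such measurements from which some protocol obtains $\|\hat\rho-\rho\|_1\le\varepsilon$, with probability at least $2/3$, for every state $\rho$ on $\mathcal H_d$ of rank at most $r$. Each phase may depend on earlier outcomes. Define $n_{\rm het}$ in the same way for heterodyne detection.

If arbitrary single-copy measurements are allowed, the corresponding number is $\Theta(r^2d/\varepsilon^2)$. The upper bound is achieved by projected least squares [6], and the adaptive lower bound is due to Nayak and Zhou [7].

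### 2.2 Approaches to optical tomography

The classical method averages pattern functions [1]. Artiles, Gill and Guţă [8] analyzed its statistical error, and band-limited versions attain minimax rates for smooth Wigner functions [9]. Shadow tomography combines the same data with matrix concentration [5, 10].

The bound $O(d^{13/3}\log d/\varepsilon^2)$ of [5] rests on an $O(d^{7/3})$ estimate for the squared norm of one snapshot. Used in a Hilbert–Schmidt argument, that estimate would give $O(d^{10/3}/\varepsilon^2)$. Combined with rank truncation, it would give $O(r^2d^{7/3}\log d/\varepsilon^2)$. Our bounds improve on both variants.

Other work treats discretized homodyne shadows [11], compressed sensing [12] and numerical comparisons of homodyne with heterodyne detection [13]. Nearly tight rates are known for Gaussian states [14].

### 2.3 Standard tools

Let $Y_1,\dots,Y_n$ be independent, identically distributed Hermitian $m\times m$ matrices with average $\bar Y$.

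- **Rosenthal** [15]. If $\mathbb EY_1=0$, then
$$(\mathbb E\|\bar Y\|_8^8)^{1/8}\le Cn^{-1/2}\|(\mathbb EY_1^2)^{1/2}\|_8+Cn^{-7/8}(\mathbb E\|Y_1\|_8^8)^{1/8}.$$
- **Bernstein** [16]. If $\mathbb EY_1=0$, $\|Y_1\|\le b$ and $\|\mathbb EY_1^2\|\le\sigma^2$, then $\Pr(\|\bar Y\|>\eta)\le2m\exp(-cn\eta^2/(\sigma^2+b\eta))$.
- **Chernoff** [16]. If $0\preceq Y_1\preceq b$ and $\mathbb EY_1$ is the identity, then the spectrum of $\bar Y$ lies in $[1/2,2]$ except with probability $2me^{-cn/b}$.

We also use two state inequalities [17]. For a projector $G$, we have $\|\rho-G\rho G\|_1\le2\sqrt{1-\operatorname{tr}G\rho}$. The squared Uhlmann fidelity satisfies $F(\rho,\sigma)\ge1-\|\rho-\sigma\|_1$.

## 3 Data and noise model

This section describes the data and proves the two shot-noise estimates behind all three estimators.

### 3.1 Measurement data

Let $h_j$ be the normalized Hermite functions. For a vector $\phi$ and an operator $A$, write
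$$\phi(x,\theta)=\sum_j\phi_je^{-ij\theta}h_j(x),\qquad p_A(x,\theta)=\langle x_\theta|A|x_\theta\rangle .$$
Our estimators draw $\theta$ uniformly. A sample $\omega=(x,\theta)$ then has density $p_\rho$ with respect to $d\omega=dx\,d\theta/\pi$. Put $K_m=\sum_{j<m}h_j^2$.

**Lemma 1.** For all $m\ge1$ and real $x$,
$$K_m(x)\le C\sqrt m\,e^{-x^2/(3m)},\qquad K_m(x)\le2m\,\big(h_{m-1}(x)^2+h_m(x)^2\big).$$

*Proof.* We use classical identities from [18]. Mehler's formula reads
$$\sum_jq^jh_j^2=(\pi(1-q^2))^{-1/2}e^{-x^2(1-q)/(1+q)}.$$
Take $q=m/(m+1)$, so that $q^j\ge1/e$ for $j<m$. This gives the first bound.

The Christoffel–Darboux formula reads $K_m=m(h_{m-1}^2+h_m^2)-\sqrt{2m}\,x\,h_{m-1}h_m$. For $|x|\le\sqrt{2m}$, the last term is at most $m(h_{m-1}^2+h_m^2)$ in absolute value. For larger $|x|$ we are beyond all zeros, so $xh_{m-1}h_m>0$. ∎

### 3.2 Snapshots

The snapshot of a sample is the usual Hermitian matrix of pattern functions,
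$$S(x,\theta)=\frac12\int_{\mathbb R}|t|\,e^{itx}\,\Pi e^{-it\hat x_\theta}\Pi\,dt .$$
For $A$ on $\mathcal H_d$, let $\chi_A(t,\theta)=\operatorname{tr}(Ae^{it\hat x_\theta})=\int p_Ae^{itx}dx$. The Weyl inversion and Plancherel formulas in polar coordinates give
$$\int p_A\,S\,d\omega=A,\qquad \int_0^\pi\!\!\int_{\mathbb R}|t|\,|\chi_A|^2\,dt\,\frac{d\theta}\pi=2\|A\|_2^2. \tag{1}$$
In particular, $\mathbb ES=\rho$.

Set $T=12\sqrt d$. Normal ordering and $\|\hat a\Pi\|\le\sqrt d$ give
$$\|\Pi e^{it\hat x_\theta}\Pi\|\le e^{-t^2/4+|t|\sqrt{2d}}\le e^{-t^2/8}\qquad(|t|\ge T). \tag{2}$$
The filter $\Lambda(t)=(T-|t-T|)_++(T-|t+T|)_+$ equals $|t|$ on $[-T,T]$ and lies between $0$ and $|t|$ elsewhere. Replacing $|t|$ by $\Lambda(t)$ in $S$ and using (2), we obtain
$$S=\Pi\,k(x-\hat x_\theta)\,\Pi+R,\qquad k(y)=\frac{4\cos(Ty)\sin^2(Ty/2)}{y^2}, \tag{3}$$
where $\|R\|_1\le4de^{-18d}\le1$. The kernel satisfies $|k|\le T^2$ and $\int|k|\le2\pi T$, and hence $\int k^2\le Cd^{3/2}$.

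Let $W$ be any linear map into $\mathcal H_d$, and put $H=WW^\dagger$. The matrix $W^\dagger|y_\theta\rangle\langle y_\theta|W$ is positive with trace $p_H(y,\theta)$. Therefore (3) gives
$$\Gamma_W(\theta):=\sup_x\|W^\dagger S(x,\theta)W\|_1\le2\pi T\sup_yp_H(y,\theta)+\|H\|. \tag{4}$$
Taking $W=\Pi$ and using Lemma 1 yields $\|S\|_1\le Cd$ for every sample.

### 3.3 Shot noise

The first estimate says that the variance can be large in only a few directions.

**Lemma 2.** Let $V=\mathbb ES^2$. Every projector $Q\preceq\Pi$ of rank $j$ satisfies $\operatorname{tr}QV\le Cd^{3/2}\sqrt j$. Hence the $j$-th largest eigenvalue of $V$ is at most $Cd^{3/2}/\sqrt j$.

*Proof.* By (3), $S^2\preceq2\Pi k(x-\hat x_\theta)^2\Pi+2\Pi$. Therefore
$$\operatorname{tr}QV\le2\int k(u)^2\int_0^\pi c_\theta(u)\,\frac{d\theta}\pi\,du+2j,\qquad c_\theta(u)=\int p_\rho(y+u,\theta)\,p_Q(y,\theta)\,dy .$$
It suffices to show that the inner integral is at most $\sqrt j$ for every $u$.

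Let $D_z$ be the displacement by $z\in\mathbb R^2$ in the quadrature plane, and let $\Phi(z)=\operatorname{tr}(\rho D_zQD_z^\dagger)\in[0,1]$. Put $e_\theta=(\cos\theta,\sin\theta)$. A displacement by $ve_\theta^\perp$ acts as multiplication by $e^{ivx}$ in the $x_\theta$ representation. Fourier inversion in $v$ thus gives
$$2\pi c_\theta(u)=\int\Phi(ue_\theta+ve_\theta^\perp)\,dv .$$
Integrating over $u$ shows that $\int_{\mathbb R^2}\Phi=2\pi j$.

Now fix $u$ and integrate over $\theta$. The region $|v|\le\sqrt j$ contributes at most $2\pi\sqrt j$. The map $(\theta,v)\mapsto ue_\theta+ve_\theta^\perp$ has Jacobian $|v|$ and is at most two-to-one for $v\neq0$. So the region $|v|>\sqrt j$ contributes at most $2j^{-1/2}\int\Phi=4\pi\sqrt j$. Dividing the total by $2\pi^2$ gives $3\sqrt j/\pi\le\sqrt j$. ∎

The second estimate says that compressing the snapshot on both sides removes most of the noise. It is an operator version of Córdoba's planar Kakeya maximal inequality [19], and the proof follows Bourgain's Fourier argument [20].

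**Lemma 3.** There is a universal $C_0\ge1$ such that, with $\nu=C_0dL$,
$$\int_0^\pi\Gamma_W(\theta)^2\,\frac{d\theta}\pi\le\nu\,\|WW^\dagger\|_2^2 .$$
In particular, $\mathbb E\|QSQ\|_2^2\le\nu\operatorname{rank}Q$ for every state and every projector $Q\preceq\Pi$.

*Proof.* We have $\sup_yp_H\le\int|\chi_H|\,dt$ and $|\chi_H|\le\operatorname{tr}H\le\sqrt d\,\|H\|_2$. The range $|t|\le d^{-1/2}$ therefore contributes at most $2\|H\|_2$. By (2), the range $|t|\ge T$ contributes at most $C\|H\|_2$. By Cauchy–Schwarz, the remaining range contributes at most
$$(2\ln(12d))^{1/2}\Big(\int|t||\chi_H|^2dt\Big)^{1/2}.$$
Square, average over $\theta$, and apply (1) and (4). ∎

## 4 Estimators and their settings

This section defines the two mixed-state estimators and bounds their error. We write $\bar S$ for the average snapshot of the current batch of samples.

### 4.1 Rank-truncated estimator

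#### 4.1.1 Implementation

Given a Hermitian matrix $M$, keep the positive parts of its $r$ largest eigenvalues and set the others to zero. Call the result $\sigma$, and put $\mathcal R_r(M)=\sigma/\operatorname{tr}\sigma$. If $\sigma=0$, output any pure state. The estimator is $\hat\rho=\mathcal R_r(\bar S)$, a variant of projected least squares [6].

For every state $\rho$ of rank at most $r$,
$$\|\mathcal R_r(M)-\rho\|_1\le8\|M-\rho\|_{(r)}. \tag{5}$$
To see this, order the eigenvalues decreasingly. The $i$-th eigenvalue of $M$ is at least as close to that of $\sigma$ as to that of $\rho$. The Lidskii–Mirsky inequality [21] then gives $\|M-\sigma\|_{(r)}\le\|M-\rho\|_{(r)}$. Since $\sigma-\rho$ has rank at most $2r$, we get $\|\sigma-\rho\|_1\le4\|M-\rho\|_{(r)}$. Normalization at most doubles this error.

#### 4.1.2 Error bound

**Proposition 4.** With $n$ samples, $\mathbb E\|\hat\rho-\rho\|_1\le C(rd)^{3/4}/\sqrt n$.

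*Proof.* We may assume $n\ge(rd)^{3/2}$, since the error never exceeds 2. Let $\Delta=\bar S-\rho$. Let $Q$ project onto $r$ leading eigenvectors of $V$, and put $Q'=\Pi-Q$. The decomposition $\Delta=Q\Delta+Q'\Delta Q+Q'\Delta Q'$ gives
$$\|\Delta\|_{(r)}\le2\sqrt r\,\|Q\Delta\|_2+r^{7/8}\|Q'\Delta Q'\|_8 .$$
By Lemma 2, $\mathbb E\|Q\Delta\|_2^2\le\operatorname{tr}(QV)/n\le Cd^{3/2}\sqrt r/n$. So the first term has the required size.

For the second term, let $Y=Q'(S-\rho)Q'$. Then $\|Y\|_8\le Cd$ and $\mathbb EY^2\preceq Q'VQ'$. Lemma 2 gives
$$\operatorname{tr}(Q'VQ')^4\le Cd^6\sum_{j>r}j^{-2}\le Cd^6/r .$$
Rosenthal's inequality now yields
$$r^{7/8}\,\mathbb E\|Q'\Delta Q'\|_8\le C(rd)^{3/4}n^{-1/2}+Cd\,(r/n)^{7/8}.$$
The ratio of the last term to the preceding one is $d^{1/4}r^{1/8}n^{-3/8}\le1$. Apply (5). ∎

### 4.2 Subspace estimator

#### 4.2.1 Implementation

The idea is to divide $\mathcal H_d$ into a few blocks of low noise and to find the support separately in each. Let $J=\lfloor\log_2d\rfloor+1$. Every batch below uses fresh samples.

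1. **Split.** Set $P_1=\Pi$. For $j=1,\dots,J$, let $d_j=\operatorname{rank}P_j$, and let $\hat V_j$ be the average of $(P_jSP_j)^2$ over $CdL$ samples. Let $B_j\preceq P_j$ project onto eigenvectors for its $\lceil d_j/2\rceil$ smallest eigenvalues on the range of $P_j$. Put $P_{j+1}=P_j-B_j$. Then $\sum_jB_j=\Pi$.
2. **Locate.** Take $Cr^2dL^4/\varepsilon^4$ samples. Let $G_j\preceq B_j$ project onto $r$ leading eigenvectors of $B_j\bar SB_j$ on the range of $B_j$. If that range has dimension below $r$, take $G_j=B_j$. Put $G=\sum_jG_j$.
3. **Reconstruct.** Take $Cr^2dL^3/\varepsilon^2$ samples and output $\mathcal R_r(G\bar SG)$.

#### 4.2.2 Error bound

**Proposition 5.** For $\varepsilon\le1$, this estimator uses $O(r^2dL^4/\varepsilon^4)$ samples and has error at most $\varepsilon$ with probability at least $2/3$.

*Proof.* We analyze each batch conditionally on the earlier ones.

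*Split.* Let $V_j=\mathbb E(P_jSP_j)^2$. By Lemma 3, $\operatorname{tr}V_j\le\nu d_j$. On the range of $P_j$, the positive matrices
$$(V_j+\nu)^{-1/2}\big((P_jSP_j)^2+\nu\big)(V_j+\nu)^{-1/2}$$
have the identity as their mean, and norm at most $1+Cd^2/\nu\le Cd$. By Chernoff's inequality, with probability $0.9$ all $j$ satisfy
$$\tfrac12(V_j+\nu)\preceq\hat V_j+\nu\preceq2(V_j+\nu).$$
Then $\operatorname{tr}(\hat V_j+\nu)\le4\nu d_j$, so the $\lceil d_j/2\rceil$ smallest eigenvalues of $\hat V_j+\nu$ are at most $8\nu$. It follows that
$$\mathbb E(B_jSB_j)^2\preceq B_jV_jB_j\preceq16\nu B_j .$$

*Locate.* Let $\eta=\varepsilon^2/(2048rJ)$. The batch has size at least a large constant times $\nu L/\eta^2$. By Bernstein's inequality, with probability $0.9$ we have $\|B_j(\bar S-\rho)B_j\|\le\eta$ for all $j$.

Since $B_j\rho B_j$ has rank at most $r$, all but the $r$ largest eigenvalues of $B_j\bar SB_j$ are at most $\eta$. The compression of $\rho$ to $B_j-G_j$ thus has norm at most $2\eta$ and rank at most $r$. Summing the traces gives $1-\operatorname{tr}G\rho\le2rJ\eta$. Hence $\|\rho-G\rho G\|_1\le\varepsilon/16$.

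*Reconstruct.* The projector $G$ has rank at most $rJ$. For a batch of size $n$, Lemma 3 gives
$$\mathbb E\|G(\bar S-\rho)G\|_1^2\le(rJ)^2\nu/n .$$
So this norm is at most $\varepsilon/16$ with probability $0.9$. Apply (5). ∎

## 5 Results

### 5.1 Performance comparison with prior works

**Theorem 6.** There are universal constants $c,C,\varepsilon_0>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$. For $1\le r\le d$,
$$n_{\rm hom}(d,r,\varepsilon)\le C\min\Big\{\frac{(rd)^{3/2}}{\varepsilon^2},\ \frac{r^2dL^4}{\varepsilon^4}\Big\}.$$
For $5\le r\le d$,
$$n_{\rm hom}(d,r,\varepsilon)\ge c\min\Big\{\frac{(rd)^{3/2}}{\varepsilon^2},\ \frac{r^2d}{\varepsilon^4}\Big\}.$$
The lower bound divided by $\sqrt L$ also holds for $r=3,4$, and for $r=2$ when $\varepsilon\le d^{-3/4}$.

The upper bound follows from Propositions 4 and 5. The lower bound is proved in Sections 5.2 and 6.1.

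| States | Earlier homodyne bound, from [5] | This paper | Best single-copy measurement [6, 7] |
|---|---|---|---|
| All states | $O(d^{13/3}L/\varepsilon^2)$ | $\Theta(d^3/\varepsilon^2)$ | $\Theta(d^3/\varepsilon^2)$ |
| Rank $r\ge5$, $\varepsilon\le(r/d)^{1/4}$ | $O(r^2d^{7/3}L/\varepsilon^2)$ | $\Theta((rd)^{3/2}/\varepsilon^2)$ | $\Theta(r^2d/\varepsilon^2)$ |
| Rank $r\ge3$, $\varepsilon\ge(r/d)^{1/4}$ | $O(r^2d^{7/3}L/\varepsilon^2)$ | $\tilde\Theta(r^2d/\varepsilon^4)$ | $\Theta(r^2d/\varepsilon^2)$ |
| Pure, $\varepsilon\le\varepsilon_1(d)$ (Theorem 8) | $O(d^{7/3}L/\varepsilon^2)$ | $\tilde\Theta(d/\varepsilon^2)$ | $\Theta(d/\varepsilon^2)$ |

*Table 1. Copies needed for error $\varepsilon\le\varepsilon_0$. Tildes hide powers of $L$. The last three earlier bounds combine [5] with rank truncation.*

For $r\ge3$, restricting to homodyne detection therefore costs a factor $\min\{\sqrt{d/r},\varepsilon^{-2}\}$, up to logarithms.

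In the fidelity metric of [4], Proposition 4 gives
$$\mathbb EF(\hat\rho,\rho)\ge1-C(rd)^{3/4}/\sqrt n$$
for every state, with no label and no training. The mixed-state and photon-loss channels of [4] preserve the cutoff. So the case $r=d$ also covers reconstruction of their output states.

### 5.2 Optimality under adaptive phases

We follow the scheme of Nayak and Zhou [7]: perturb the support, place a truncated Gaussian prior on the perturbation, and apply the van Trees inequality [22]. The new ingredients are the family of states and the bound on its homodyne Fisher information.

The family has a low-energy core and a small high-energy perturbation. The two interfere only where the core's quadrature density is appreciable. Elsewhere, a background of rank four masks the perturbation.

#### 5.2.1 Hard states

Let $r\ge5$, $N=d-1$ and $s=\min\{r-4,\lfloor N/2\rfloor\}\ge r/5$. Let $U$ map $\mathbb C^s$ isometrically onto the first $s$ Fock levels. The parameter is a matrix $Z$ from $\mathbb C^s$ to $\operatorname{span}\{|s\rangle,\dots,|N-1\rangle\}$ with $\|Z\|\le a\le1$. It has $D=2s(N-s)\ge4sd/5$ real coordinates.

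Let $g_\pm$ be the squeezed vacua whose $\hat x_\theta$ variances are $(\kappa^{\pm1}\cos^2\theta+\kappa^{\mp1}\sin^2\theta)/2$, where $\kappa=12s$. With $A=(U+Z)(U+Z)^\dagger$, define
$$\rho_Z=\frac A{8s}+\frac18\sum_\pm\Pi|g_\pm\rangle\langle g_\pm|\Pi+w_Z\big(|N-1\rangle\langle N-1|+|N\rangle\langle N|\big). \tag{6}$$
The weight $w_Z$ is chosen to make the trace one. The first two terms each have trace at most $1/4$. So $w_Z\ge1/4$, and $w_Z=\text{const}-\|Z\|_2^2/(16s)$.

The state $\rho_Z$ has rank at most $s+4\le r$. One of its off-diagonal blocks equals $Z/(8s)$ plus a known matrix.

**Lemma 7.** Write $p=p_{\rho_Z}$. For every $\theta$ and $Z$,
$$\int\frac{|\nabla_Zp|^2}{p}\,dx\le I_*:=C\Big(\sqrt{d/s}+da^2/s\Big).$$

*Proof.* Put $y_j=e^{-ij\theta}h_j$. Then $p_A=\sum_{l<s}|y_l+\sum_jZ_{jl}y_j|^2$, so $|\nabla p_A|^2\le4K_Np_A$. Also $|\nabla w_Z|^2\le1/64$ and $p\ge(h_{N-1}^2+h_N^2)/4$. Hence
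$$\int\frac{|\nabla p|^2}p\,dx\le\frac1{s^2}\int\frac{K_N\,p_A}{p}\,dx+C. \tag{7}$$
Lemma 1 gives both $K_N\le C\sqrt d$ and $K_N\le8dp$.

At every phase, one of the two squeezed variances lies in $[3s,6s]$. Thus $|g_+(\omega)|^2+|g_-(\omega)|^2\ge cs^{-1/2}e^{-x^2/(6s)}$. By Lemma 1,
$$K_s\le Cs\,e^{-x^2/(6s)}\big(|g_+(\omega)|^2+|g_-(\omega)|^2\big).$$
Split $g_\pm=\Pi g_\pm+g'_\pm$. The mean photon number of $g_\pm$ is at most $3s$, so $\|g'_\pm\|^2\le3s/d$. Using $p_A\le2K_s+2p_{ZZ^\dagger}$, we obtain
$$p_A\le Cs\,e^{-x^2/(6s)}\,p+q,\qquad q=Cs\sum_\pm|g'_\pm(\omega)|^2+2p_{ZZ^\dagger},$$
where $\int q\,dx\le C(s^2/d+sa^2)$.

Apply $K_N\le C\sqrt d$ to the first term and $K_N/p\le8d$ to the second. This gives
$$\int\frac{K_Np_A}p\,dx\le C\big(s^{3/2}\sqrt d+s^2+dsa^2\big).$$
Since $s\le d$, the claim follows from (7). ∎

#### 5.2.2 From Fisher information to copies

Let $\gamma$ be the density of $D$ independent centered Gaussian coordinates with standard deviation $\sigma=ca/\sqrt d$. For small $c$, we have $\|Z\|\le a/2$ with probability at least $1/2$ under $\gamma$ [23].

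Take the prior $\varpi\propto\zeta^2\gamma$, where $\zeta(Z)=\min\{1,(2-2\|Z\|/a)_+\}$. It is supported on $\|Z\|\le a$. The function $\zeta$ is $(2/a)$-Lipschitz, so
$$\mathcal J:=4\int|\nabla\sqrt\varpi|^2\le16\Big(\frac4{a^2}+\frac D{4\sigma^2}\Big)\le\frac{CDd}{a^2}.$$

Consider $n$ adaptive measurements and a bounded estimator $\hat Z$. Let $\Sigma$ be the gradient in $Z$ of the logarithm of the joint density of $Z$ and the data. Integration by parts gives $\mathbb E[(\hat Z-Z)\cdot\Sigma]=D$.

The vector $\Sigma$ is the prior score plus $n$ martingale differences. Lemma 7 holds at every phase, so $\mathbb E|\Sigma|^2\le\mathcal J+nI_*$. Cauchy–Schwarz yields
$$\mathbb E\|\hat Z-Z\|_2^2\ge\frac{D^2}{nI_*+\mathcal J}\ge c_1\min\Big\{\frac{s^2d^2}{nI_*},\ sa^2\Big\} \tag{8}$$
for a universal $c_1>0$.

Now suppose that a protocol attains error $\varepsilon$ with probability $2/3$. Repeat it a constant number of times, and select an output within $2\varepsilon$ of a majority of the outputs. This gives error at most $3\varepsilon$, except with probability $c_1/16$. Let $n$ be the total number of copies used.

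The off-diagonal block of the selected output estimates $Z$ to within $24s\varepsilon$ in trace norm. Let $\hat Z$ be a nearest matrix to that estimate, in trace norm, with $\|\hat Z\|\le a$. On success, $\|\hat Z-Z\|_2^2\le2a\cdot48s\varepsilon$. In all cases, $\|\hat Z-Z\|_2^2\le4sa^2$.

Choose $a=384\varepsilon/c_1$, which is at most 1 for small $\varepsilon_0$. The mean squared error is then at most $c_1sa^2/2$. Comparing with (8),
$$n\ge\frac{2sd^2}{a^2I_*}. \tag{9}$$
Substituting Lemma 7 and $s\ge r/5$ proves the lower bound for $r\ge5$. ∎

## 6 Ablation studies

This section examines how the cost changes when we remove parts of the background, remove mixedness altogether, or change the detector.

### 6.1 Removing background components

Take $s=1$. The derivation of (9) is unchanged, so only $I_*$ needs a new bound.

*Ranks three and four.* Delete the squeezed states from (6), and let $\Omega=\{|x|\le\sqrt{2L}\}$. On $\Omega$ we use $p_A/p\le8$ and $K_N\le C\sqrt d$. Outside $\Omega$ we use $K_N/p\le8d$ and
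$$\int_{\Omega^c}p_A\,dx\le2\int_{\Omega^c}h_0^2\,dx+2a^2\le2d^{-2}+2a^2 .$$
Then (7) gives $I_*\le C(\sqrt{dL}+da^2)$.

*Rank two.* Delete $|N-1\rangle\langle N-1|$ as well. Now $p\ge3h_N^2/4$, and (7) still holds. If $x_1,\dots,x_N$ are the zeros of $h_N$, then
$$h_{N-1}/h_N=(2N)^{-1/2}\sum_i(x-x_i)^{-1}.$$
Boole's identity [24] states that $\{|\sum_ic_i/(x-x_i)|>\lambda\}$ has length $2\sum_ic_i/\lambda$ when all $c_i>0$. So the set $\{|h_{N-1}|>\sqrt d\,|h_N|\}$ has length at most $\sqrt2$.

Add this set to $\Omega$. Outside the enlarged set, Lemma 1 gives $K_N/p\le Cd^2$. Hence $I_*\le C(\sqrt{dL}+d^2a^2)$, which is at most $C\sqrt{dL}$ when $\varepsilon\le d^{-3/4}$.

Inserting these two bounds into (9) completes the proof of Theorem 6. ∎

### 6.2 Removing mixedness

The masking argument needs an incoherent background. For pure states, the factor $\sqrt d$ disappears at high accuracy.

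**Theorem 8.** For every $d$ there is $\varepsilon_1(d)>0$ such that, for $\varepsilon\le\varepsilon_1(d)$,
$$c\,d/\varepsilon^2\le n_{\rm hom}(d,1,\varepsilon)\le C\,dL^2/\varepsilon^2 .$$

Together with Theorem 6, this shows that rank two costs at least $c\sqrt d/L^{5/2}$ times as much as rank one when $\varepsilon$ is small. The lower bound in Theorem 8 holds for all measurements [7], so we prove only the upper bound.

For a unit vector $\psi$, regard $\mathcal T=\psi^\perp\cap\mathcal H_d$ as a real Euclidean space of dimension $2d-2$. Define $u(\omega)\in\mathcal T$ by $u(\omega)\cdot\phi=2\operatorname{Re}(\overline{\psi(\omega)}\phi(\omega))$. Then $|u|^2\le4|\psi(\omega)|^2K_d$. Since $\psi(\omega)\ne0$ almost everywhere, the Fisher matrix is
$$I_\psi=\int\frac{uu^{\mathsf T}}{|\psi(\omega)|^2}\,d\omega .$$

**Lemma 9.** The $j$-th smallest eigenvalue $\lambda_j$ of $I_\psi$ is at least $j/(4\nu)$. Hence $\operatorname{tr}I_\psi^{-1}\le b_0:=CdL^2$ for every $\psi$.

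*Proof.* Let $\phi_1,\dots,\phi_j$ be real-orthonormal eigenvectors for $\lambda_1,\dots,\lambda_j$, and let $\phi_0=i\psi$. Write
$$\phi_l(\omega)\overline{\psi(\omega)}/|\psi(\omega)|=y_l+iz_l,\qquad y_l,z_l\in\mathbb R .$$
Then $y_0=0$ and $\int|y|^2d\omega\le j\lambda_j/4$. At every phase, $\int|z|^2dx\le j+1$.

Let $W$ have columns $\phi_0,\dots,\phi_j$. The off-diagonal entries of $W^\dagger W$ are imaginary. Bessel's inequality, applied to each $i\phi_l$, gives $\|WW^\dagger\|_2^2\le2(j+1)$.

For $l<m$, put $A_{lm}=i(|\phi_l\rangle\langle\phi_m|-|\phi_m\rangle\langle\phi_l|)$. Direct calculation gives
$$\|A_{lm}\|_2^2=2-2\operatorname{Re}\big(\langle\phi_l|\phi_m\rangle^2\big)\ge2,\qquad p_{A_{lm}}=2(y_lz_m-y_mz_l).$$
Moreover,
$$\sum_{l<m}p_{A_{lm}}^2\le4|y|^2|z|^2,\qquad\sum_{l<m}(\operatorname{tr}A_{lm}S)^2\le2\|W^\dagger SW\|_2^2\le2\Gamma_W^2 .$$
Now use (1), Cauchy–Schwarz twice, and Lemma 3:
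$$j(j+1)\le\sum_{l<m}\int p_{A_{lm}}\operatorname{tr}(A_{lm}S)\,d\omega\le2\sqrt2\int|y||z|\,\Gamma_W\,d\omega\le2(j+1)\sqrt{j\lambda_j\nu}.$$
Rearranging gives the eigenvalue bound, and summing $4\nu/j$ gives the trace bound. ∎

*Proof of Theorem 8.* We use a one-step correction in the manner of Le Cam. For $\tau>0$, define $I_{\psi,\tau}$ by replacing the denominator in $I_\psi$ with $|\psi(\omega)|^2+\tau K_d$. This matrix is continuous in $\psi$ and increases to $I_\psi$ as $\tau\downarrow0$.

Consider the sets of unit vectors on which $I_{\psi,\tau}$ is invertible with $\operatorname{tr}I_{\psi,\tau}^{-1}<2b_0$. They are open and nested, and they cover the sphere. By compactness, a single $\tau=\tau(d)$ works for all $\psi$. The function
$$f(\omega)=\frac{I_{\psi,\tau}^{-1}\,u(\omega)}{|\psi(\omega)|^2+\tau K_d(x)}$$
then satisfies
$$|f|\le M:=2b_0/\sqrt\tau,\qquad\int|f|^2|\psi(\omega)|^2d\omega\le2b_0,\qquad\int f\,(u\cdot\phi)\,d\omega=\phi\quad(\phi\in\mathcal T).$$

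Apply Proposition 4 with $r=1$ to $n$ samples, and call the resulting vector $\psi$. Up to a phase, the true vector is $\mu\psi+\phi$, with $\phi\in\mathcal T$ and $\mu=\sqrt{1-\|\phi\|^2}$. With probability $0.9$, $\|\phi\|\le Cd^{3/4}/\sqrt n$. Condition on such a $\psi$.

Let $\hat\phi$ be the average of $f$ over $n$ new samples, minus $\int f|\psi(\omega)|^2d\omega$. The true density is
$$(1-\|\phi\|^2)|\psi(\omega)|^2+\mu\,u\cdot\phi+|\phi(\omega)|^2 .$$
It is within $2\|\phi\|$ of $|\psi(\omega)|^2$ in $L^1$. The bias of $\hat\phi$ is at most $(2M+1)\|\phi\|^2$, so
$$\mathbb E\|\hat\phi-\phi\|^2\le\frac{2b_0+2M^2\|\phi\|}n+(2M+1)^2\|\phi\|^4 .$$
This is at most $3b_0/n$ once $n$ exceeds a threshold depending only on $d$.

Output the normalization of $\psi+\hat\phi$. Its trace-norm error is at most $2\|\hat\phi-\phi\|+2\|\phi\|^2$. By Markov's inequality, $n=Cb_0/\varepsilon^2$ suffices for all small enough $\varepsilon$. ∎

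### 6.3 Replacing the detector

The fidelities reported in [4] are similar for the two detectors. Their worst-case copy requirements are very different. The mechanism below is known from Gabor phase retrieval [25], and Xu [3] uses the same states for displaced photon counting. We include the short argument for comparison.

**Proposition 10.** For $\varepsilon\le1/2$, $\;n_{\rm het}(d,1,\varepsilon)\ge c\,2^{d/2}/(\sqrt d\,\varepsilon^2)$.

*Proof.* Let $N=d-1$ and $\psi_\alpha=(|0\rangle+e^{i\alpha}|N\rangle)/\sqrt2$. The states at $\alpha=0$ and $\alpha=4\varepsilon$ are at trace-norm distance $2\sin2\varepsilon>2\varepsilon$. A successful protocol must therefore distinguish them.

As a function of $\alpha$, $|\langle\beta|\psi_\alpha\rangle|$ is Lipschitz with constant $\min\{|\langle\beta|0\rangle|,|\langle\beta|N\rangle|\}$. So the squared Hellinger distance between the two Husimi densities is at most
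$$16\varepsilon^2\int|\langle\beta|0\rangle\langle\beta|N\rangle|\,\frac{d^2\beta}\pi=16\varepsilon^2\,\frac{\Gamma(N/2+1)}{\sqrt{N!}}\le16\varepsilon^2\sqrt d\,2^{-N/2}.$$
The last step uses $\Gamma(N/2+1)^2/(N+1)!=\int_0^1(t(1-t))^{N/2}dt\le2^{-N}$.

Squared Hellinger distance is subadditive over independent samples. Distinguishing the two states requires the total to be bounded below by a constant, which gives the claim. ∎

## 7 Discussions and limitations

The two mixed-state estimators suit different regimes. Up to logarithms, the rank-truncated estimator is optimal for $\varepsilon\le(r/d)^{1/4}$, and the subspace estimator is optimal above that value when $r\ge3$. Both need only averages and eigendecompositions of $d\times d$ matrices. The lower bound applies to any processing of the data. In particular, it applies to any neural network that is required to work on all states of rank at most $r$.

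We have not run the benchmark of [4], and our constants are not optimized. The improvement over that work is a guarantee for all states at an optimal cost in copies, not a measured fidelity at $d=32$. A network trained on a small parametric family may need fewer copies on that family.

Some gaps remain. In the moderate-accuracy regime, the bounds for $r\ge5$ differ by up to $L^4$. The threshold $\varepsilon_1(d)$ in Theorem 8 is not explicit. For ranks one and two, we do not determine the optimal rate at intermediate accuracy, although the upper bound of Theorem 6 applies. We also assume a single mode, a known cutoff and ideal detectors.

## 8 Conclusion

This paper determined the copy complexity of homodyne tomography for every rank $r\ge3$ up to logarithmic factors, and up to a constant for $r\ge5$ at high accuracy. Random-phase homodyne detection reconstructs an arbitrary mixed state with $\Theta(d^3/\varepsilon^2)$ copies, the best rate for any single-copy measurement. Low-rank mixed states cost a factor $\min\{\sqrt{d/r},\varepsilon^{-2}\}$ more than the single-copy optimum, up to logarithms, and pure states avoid this factor at high accuracy. These rates give a reference against which learned reconstruction methods can be measured.
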